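\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\emp}{\varepsilon}
\newcommand{\seq}{\boldsymbol}
\newcommand{\sys}{\mathcal{H}}
\newcommand{\blank}{{\circ}}
\newcommand{\xa}{\mathsf{a}}
\newcommand{\xb}{\mathsf{b}}
\newcommand{\xe}{\mathsf{e}}
\newcommand{\xl}{\mathsf{l}}
\newcommand{\xr}{\mathsf{r}}
\newcommand{\xs}{\mathsf{s}}
\newcommand{\xz}{\mathsf{z}}
\newcommand{\inc}{\mathtt{inc}\,}
\newcommand{\dec}{\mathtt{dec}\,}
\newcommand{\prt}{\mathtt{print}\,}

\begin{document}

\title{On Embedding Computable Words\\ by Periodically Iterated Morphisms}
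\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Endrullis and Hendriks on PD0L words,
the infinite words obtained by iterating several morphisms in rotation.
The theorem says that every computable infinite word can be embedded in a
PD0L word generated by non-erasing morphisms, in either of two ways:
with all its prefixes displayed between markers, or as the subsequence that
remains when the auxiliary letters are deleted.

We replace the original simulation of Fractran by a direct simulation of
counter machines. With $p$ morphisms, the value $n$ is stored as $p^n$ copies
of a block, so that the zero test is just a length modulo $p$.
For words over $\Sigma$ the construction uses $|\Sigma|+2$ morphisms,
whatever the program.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A D0L system generates an infinite word by iterating one morphism.
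A D0L system with periodic control, or PD0L system~\cite{CK}, has $p$ morphisms,
and the position of a letter modulo $p$ decides which of them rewrites it.
For instance, apply
\[
  h_0:\begin{array}{l} 0\to 00\\ 1\to 11\end{array}
  \qquad\text{and}\qquad
  h_1:\begin{array}{l} 0\to 1\\ 1\to 0\end{array}
\]
at the even and the odd positions, respectively. The iterates
$0$, $00$, $001$, $00111$, $00111011,\ldots$ converge to the Thue--Morse word
in base $3/2$, see~\cite{CERS}.

A D0L word has $O(n^2)$ factors of length $n$~\cite{ELR}.
Lepist\"o~\cite{Lep} showed that no single polynomial bound holds for PD0L words,
and asked whether exponential growth is possible.
Muchnik, Pritykin and Semenov~\cite{MPS} asked about the decidability of their
first-order theories. Endrullis and Hendriks~\cite[Theorems 4.9 and 4.12]{EH}
settled both questions by means of the following result.
\begin{itshape}
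Let $\seq w\in\Sigma^\omega$ be computable. Then
\begin{enumerate}[I.]
\item some non-erasing PD0L system generates a word that displays exactly the
  prefixes of $\seq w$ between two markers (Theorem~\ref{thm:prefix});
\item some non-erasing PD0L system generates a word whose letters from $\Sigma$,
  read in order, spell $\seq w$ (Theorem~\ref{thm:sparse}).
\end{enumerate}
\end{itshape}

Their proof starts from a Fractran program, which packs a whole configuration
into the prime exponents of one integer. The morphisms divide this integer by
the common denominator $d$ of the program, multiply quotient and remainder
separately, and put the results together again. This takes $d$ morphisms,
more than $5\cdot 10^{17}$ for their binary counter.

We prove I and II without prime coding and without this arithmetic.
Each counter of a counter machine is kept separately, the value $n$ as $p^n$
copies of a block. Since $p^n$ is $1$ modulo $p$ for $n=0$ and $0$ otherwise,
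the length of an encoded configuration can report the outcome of a zero test.
It can equally well report a letter to be printed. Output and realignment
are left to a `printer', which does not depend on the machine and is described
by one identity. Six rule schemes suffice, all other letters being fixed.
The only result that the proof takes from the literature is that counter
machines compute the computable functions.

The ingredients have precedents. From~\cite{EH} we keep the use of two
iterations per step, the reasoning modulo blocks of blanks, and the ideas behind
the printer: a right marker that reads the output from its position, and
padding that restores the alignment.
Labelling all letters with the state, and letting the remainder of a length
select the next state, is the method of Cocke and Minsky~\cite{CM} for tag
systems; see also~\cite{Cook}. Storing counters in exponents goes back to
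Minsky~\cite{Min61}, and repeated halving of a power of two is used by Woods and
Neary~\cite{WN}. We regard the resulting zero test as tag-system folklore, and
we recall letters of adjustable width from the `Genera Tag' systems of the
Esolang wiki. What we add is their combination into a short proof of I and~II.

Sections~\ref{sec:pdol} and~\ref{sec:cm} introduce PD0L systems and counter
machines. Section~\ref{sec:main} contains the construction and the proof.

\section{PD0L Systems and Embeddings}\label{sec:pdol}

Alphabets are finite, $\emp$ is the empty word, $|x|$ is the length of $x$, and
positions are counted from $0$. All congruences are modulo $p$.

\begin{definition}
Let $H=\langle h_0,\ldots,h_{p-1}\rangle$ be a tuple of morphisms
$\Gamma^*\to\Gamma^*$. For letters $c_0,\ldots,c_m$, and with the subscripts of
$H$ and $h$ read modulo $p$, put $H_i(\emp)=\emp$ and
\[
  H_i(c_0c_1\cdots c_m)=h_i(c_0)\,h_{i+1}(c_1)\cdots h_{i+m}(c_m).
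\]
A \emph{PD0L system} is a triple $\langle\Gamma,H,S\rangle$ whose \emph{seed}
$S\in\Gamma^*$ is a prefix of $H_0(S)$. Its \emph{generations} $x_0,x_1,\ldots$
are defined by $H_0^{m+1}(S)=H_0^m(S)\,x_m$, and it \emph{generates} the word
$\seq u=S\,x_0x_1x_2\cdots$.
It is \emph{non-erasing} if no $h_i$ maps a letter to $\emp$.
\end{definition}

The \emph{index} of an occurrence of a factor in $\seq u$ is its starting
position modulo~$p$. From $H_i(xy)=H_i(x)\,H_{i+|x|}(y)$ we get:
\begin{equation}\label{eq:gen}
  \text{if the generation $x_m$ has index $i$, then } x_{m+1}=H_i(x_m).
\end{equation}

The two notions of embedding are those of~\cite{EH}.

\begin{definition}\label{def:embed}
Let $\Sigma\subset\Gamma$, $\seq w\in\Sigma^\omega$ and $\seq u\in\Gamma^\omega$.
We call $\seq w$ \emph{sparsely embedded} in $\seq u$ if deleting from $\seq u$
the letters outside $\Sigma$ leaves $\seq w$.
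Given markers $\xl,\xr\in\Gamma\setminus\Sigma$, a \emph{marked factor} of
$\seq u$ is a factor $\xl v\xr$ in which $v$ contains no $\xr$.
We call $\seq w$ \emph{prefix embedded} in $\seq u$ if
\begin{enumerate}[(i)]
\item $\xl v\xr$ occurs in $\seq u$ for each finite prefix $v$ of $\seq w$;
\item in each marked factor $\xl v\xr$, the word $v$ is a prefix of $\seq w$;
\item each occurrence in $\seq u$ of a letter of $\Sigma$ lies inside a marked factor.
\end{enumerate}
\end{definition}

\section{Counter Machines for Printing Words}\label{sec:cm}

Put $p=|\Sigma|+2$, and rename the letters so that $\Sigma=\{2,\ldots,p-1\}$.
We call the numbers $0,\ldots,p-1$ \emph{signals}. The \emph{output} of a signal
is the word given by $o_0=o_1=\emp$ and $o_c=c$ for $c\in\Sigma$.

\begin{definition}
A \emph{counter machine} has counters $n_1,\ldots,n_k$ with values in $\nat$,
a finite set $Q$ of states, an initial state $q_0$, and a map
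$\delta:Q\times\{0,\ldots,p-1\}\to Q$.
Each state carries one of the following instructions, where $1\le j\le k$ and
$c\in\Sigma$:
\begin{center}
\begin{tabular}{ll}
$\inc j$ & add $1$ to $n_j$ and signal $0$;\\
$\dec j$ & if $n_j>0$, subtract $1$ from $n_j$ and signal $0$; otherwise signal $1$;\\
$\prt c$ & signal $c$.
\end{tabular}
\end{center}
A \emph{step} from the configuration $(q,\seq n)$ executes the instruction of $q$
and passes to the state $\delta(q,\sigma)$, where $\sigma$ is the signal.
If $\sigma_0,\sigma_1,\ldots$ are the signals of the infinite run from
$(q_0,\seq 0)$, the machine \emph{prints} the word $o_{\sigma_0}o_{\sigma_1}\cdots$.
\end{definition}

Programs built from $\mathtt{inc}$ and $\mathtt{dec}$ are the usual register
machine programs. We use their classical universality
(\cite[Chapter~11]{Min67}; see also~\cite{SS}): for every computable
$f:\nat\to\nat$ there is such a program which, started with $m$ in an input
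counter and $0$ in its other counters, reaches an exit with $f(m)$ in an output
counter.

\begin{proposition}\label{prop:cm}
Every computable $\seq w\in\Sigma^\omega$ is printed by a counter machine.
\end{proposition}
\begin{proof}
Take a program $P$ for $m\mapsto\seq w(m)$. Keep $m$, initially $0$, in a new
counter, and repeat the following forever. Empty the counters of $P$, copy $m$
to its input counter with the help of a spare counter, and run $P$.
Count the output counter down to $0$, recording its value $c<p$ in the state.
Then print $c$ and increment $m$.
\end{proof}

\section{Counter Machines as Non-Erasing PD0L Systems}\label{sec:main}

Fix a computable word $\seq w\in\Sigma^\omega$ and a machine that prints it.
We add a counter $n_0$ that no instruction changes, so that always $n_0=0$.

\begin{definition}\label{def:system}
The alphabet $\Gamma$ consists of $\Sigma$, the letters
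$\xs,\xe,\xz,\xl,\xr$, the \emph{blank}~$\blank$, and letters
$\xa_{q,j},\xb_{q,j}$ for $q\in Q$ and $0\le j\le k$. Define the \emph{blocks}
\[
  A_{q,j}=\begin{cases}
    \xa_{q,j} & \text{if $q$ carries $\dec j$,}\\
    \xa_{q,j}\,\blank^{c-1} & \text{if $q$ carries $\prt c$ and $j=0$,}\\
    \xa_{q,j}\,\blank^{p-1} & \text{otherwise,}
  \end{cases}
  \qquad
  B_{q,j}=\xb_{q,j}\,\blank^{p-1}.
\]
With $Z=\xz^{p-1}$, define two encodings of a configuration, and the
\emph{printer} with content $v\in(\Sigma\cup\{\xz\})^*$, by
\[
  A(q,\seq n)=\prod_{j=0}^k (A_{q,j})^{p^{n_j}},\quad
  B(q,\seq n)=\prod_{j=0}^k (B_{q,j})^{p^{n_j}},\quad
  D(v)=\xe\,Z^{|v|+2}\,\xl v\xr\,Z .
\]
The system $\sys$ has seed $Z\xs$ and, for $0\le i<p$, the rules
\begin{align*}
  h_i(\xs)&=\xs\,A(q_0,\seq 0)\,D(\emp)\\
  h_i(\blank)&=\blank^p\\
  h_i(\xa_{q,j})&=\begin{cases}
    (B_{q,j})^p & \text{if $q$ carries $\inc j$,}\\
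    \blank^p & \text{if $q$ carries $\dec j$ and $i\ne0$,}\\
    B_{q,j} & \text{otherwise}
  \end{cases}\\
  h_i(\xb_{q,j})&=A_{\delta(q,i),j}\\
  h_i(\xe)&=\blank^{p-i}\,\xe\,Z^{|o_i|}\\
  h_i(\xr)&=o_i\,\xr .
\end{align*}
The letters of $\Sigma\cup\{\xz,\xl\}$ are fixed by every $h_i$.
The system $\sys'$ is the same, except that $h_i(c)=\xz$ for $c\in\Sigma$.
\end{definition}

Both systems are non-erasing. The idea is as follows. The length of
$A(q,\seq n)$ is congruent to the signal $\sigma$ of the coming step, so what
follows it is shifted to index $\sigma$. First comes the printer, which records
$o_\sigma$ and emits blanks that will undo the shift. Then come the letters
$\xb_{q,j}$ of the next generation, each of which reads $\sigma$ from its index
and moves to the new state.

\begin{example}
Let $p=4$ and $k=1$. Let the states $\alpha,\beta,\gamma$ carry $\inc1$, $\dec1$
and $\prt3$, and follow one another cyclically from $q_0=\alpha$, except that
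$\delta(\beta,0)=\beta$. The first signals are $0,0,1,3$. All blocks have
length $4$, apart from $|A_{\beta,1}|=1$ and $|A_{\gamma,0}|=3$.
Up to factors $\blank^4$, the generations of $\sys$ begin as follows.
\[
\begin{array}{c|l|c|c}
m & x_m & \text{index of $x_m$} & \text{index of printer}\\ \hline
0 & A_{\alpha,0}\,A_{\alpha,1}\,D(\emp) & 0 & 0\\
1 & B_{\alpha,0}\,(B_{\alpha,1})^4\,D(\emp) & 0 & 0\\
2 & A_{\beta,0}\,(A_{\beta,1})^4\,D(\emp) & 0 & 0\\
3 & B_{\beta,0}\,B_{\beta,1}\,D(\emp) & 0 & 0\\
4 & A_{\beta,0}\,A_{\beta,1}\,D(\emp) & 0 & 1\\
5 & B_{\beta,0}\,B_{\beta,1}\,\blank^3\,D(\emp) & 1 & 0\\
6 & A_{\gamma,0}\,A_{\gamma,1}\,D(\emp) & 0 & 3\\
7 & B_{\gamma,0}\,B_{\gamma,1}\,\blank\,D(3) & 3 & 0\\
8 & A_{\alpha,0}\,A_{\alpha,1}\,D(3) & 0 & 0
\end{array}
\]
\end{example}

We treat the two systems together. For $v\in(\Sigma\cup\{\xz\})^*$ the word
$H_i(v)$ does not depend on $i$, and we denote it by $\overline v$.
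Thus $\overline v=v$ in $\sys$, and $\overline v=\xz^{|v|}$ in $\sys'$.

\begin{lemma}\label{lem:printer}
We have $|D(v)|\equiv0$, and $H_i(D(v))=\blank^{p-i}\,D(\overline v\,o_i)$ for
$0\le i<p$.
\end{lemma}
\begin{proof}
The prefix $\xe Z^{|v|+2}\xl v$ has length $p(|v|+2)$, and the rest $\xr Z$ has
length~$p$. So $\xe$ and $\xr$ are both rewritten by $h_i$, and the image is
$\blank^{p-i}\,\xe\,Z^{|o_i|}Z^{|v|+2}\,\xl\,\overline v\,o_i\,\xr\,Z$.
\end{proof}

Write $x\sim y$ if $y$ arises from $x$ by inserting and deleting factors
$\blank^p$. Such a factor does not affect the other positions modulo $p$, and
its image is $\blank^{p^2}$. Hence $x\sim y$ implies $|x|\equiv|y|$ and
$H_i(x)\sim H_i(y)$. Moreover $h_i(\blank)\sim\emp$, so up to $\sim$ the image
of a block is the image of its first letter.

\begin{lemma}\label{lem:step}
If the machine steps from $(q,\seq n)$ to $(q',\seq n')$ with signal $\sigma$, then
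\[
  |A(q,\seq n)|\equiv\sigma,\qquad
  H_0(A(q,\seq n))\sim B(q,\seq n'),\qquad
  H_\sigma(B(q,\seq n'))\sim A(q',\seq n').
\]
\end{lemma}
\begin{proof}
For the first two claims, note that $A_{q,j}$ has image $\sim B_{q,j}$ at every
position, unless $q$ carries $\inc j$ or $\dec j$. There are three cases.
\begin{itemize}
\item $\prt c$. The single block $A_{q,0}$ has length $c=\sigma$, all other
  blocks have length $p$, and $\seq n'=\seq n$.
\item $\inc j$. All blocks have length $p$, and $\sigma=0$. The $p^{n_j}$ blocks
  $A_{q,j}$ yield $p^{n_j+1}$ blocks $B_{q,j}$.
\item $\dec j$. The blocks of the other counters have length $p$. So counter $j$
  is a run of $p^{n_j}$ letters $\xa_{q,j}$ starting at a position $\equiv0$,
  and just the letters at positions $\equiv0$ yield a block $B_{q,j}$.
  If $n_j>0$, the length is $\equiv0=\sigma$ and we obtain $p^{n_j-1}$ blocks.
  If $n_j=0$, the length is $\equiv1=\sigma$ and we obtain $1=p^0$ block.
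\end{itemize}
For the third claim, all blocks of $B(q,\seq n')$ have length $p$. So $H_\sigma$
rewrites every $\xb_{q,j}$ by $h_\sigma$, which gives $A_{q',j}$.
\end{proof}

Let $i_0,i_1,i_2,\ldots$ be the sequence $\sigma_0,0,\sigma_1,0,\ldots$ of the
signals of the run, interleaved with zeros. Define $v_0=\emp$ and
$v_{m+1}=\overline{v_m}\,o_{i_m}$, and note that
\begin{equation}\label{eq:w}
  \seq w=o_{i_0}\,o_{i_1}\,o_{i_2}\cdots .
\end{equation}

\begin{lemma}\label{lem:gen}
In both systems $x_m=y_m\,D(v_m)$ for all $m\ge0$, where $y_m$ contains no letter
of $\Sigma\cup\{\xl,\xr\}$.
\end{lemma}
\begin{proof}
We show by induction on $t$ that $x_{2t}$ has index $0$ and equals
$y_{2t}D(v_{2t})$ with $y_{2t}\sim A(q,\seq n)$, where $(q,\seq n)$ is the
configuration after $t$ steps. For $t=0$ this follows from $|Z\xs|=p$ and the
rule for $\xs$.

Assume it for $t$, and let the next step lead to $(q',\seq n')$ with signal
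$\sigma=i_{2t}$. We use \eqref{eq:gen} and
Lemmas~\ref{lem:printer} and~\ref{lem:step} twice.
As $|y_{2t}|\equiv\sigma$, both the printer in $x_{2t}$ and the generation
$x_{2t+1}$ have index $\sigma$. Hence $x_{2t+1}=y_{2t+1}D(v_{2t+1})$ with
\[
  y_{2t+1}=H_0(y_{2t})\,\blank^{p-\sigma}\sim B(q,\seq n')\,\blank^{p-\sigma}.
\]
As $|y_{2t+1}|\equiv-\sigma$, both the printer in $x_{2t+1}$ and the generation
$x_{2t+2}$ have index~$0$. Hence $x_{2t+2}=y_{2t+2}D(v_{2t+2})$ with
\[
  y_{2t+2}=H_\sigma(y_{2t+1})\,\blank^{p}\sim A(q',\seq n').
\]
This completes the induction. Since $\sim$ affects only blanks, every $y_m$
consists of blanks and letters $\xa_{q,j}$ or $\xb_{q,j}$.
\end{proof}

So the generated word is infinite, and the letters of $\Sigma\cup\{\xl,\xr\}$
occur in it only within the factors $\xl v_0\xr$, $\xl v_1\xr$,
$\xl v_2\xr,\ldots$ of the successive printers. Both theorems can now be read off.

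\begin{theorem}\label{thm:prefix}
Each computable $\seq w\in\Sigma^\omega$ is prefix embedded in the word generated
by a non-erasing PD0L system with $|\Sigma|+2$ morphisms.
\end{theorem}
\begin{proof}
In $\sys$ we have $v_m=o_{i_0}\cdots o_{i_{m-1}}$. By~\eqref{eq:w} and
$|o_i|\le1$, the words $v_m$ are exactly the finite prefixes of $\seq w$.
The marked factors are exactly the factors $\xl v_m\xr$ of the printers, and
they contain all occurrences of letters of $\Sigma$.
This gives (i)--(iii) of Definition~\ref{def:embed}.
\end{proof}

\begin{theorem}\label{thm:sparse}
Each computable $\seq w\in\Sigma^\omega$ is sparsely embedded in the word
generated by a non-erasing PD0L system with $|\Sigma|+2$ morphisms.
\end{theorem}
\begin{proof}
In $\sys'$ we have $v_0=\emp$ and $v_{m+1}=\xz^{|v_m|}o_{i_m}$. Deleting the
letters outside $\Sigma$ therefore leaves $o_{i_0}o_{i_1}\cdots$, which is
$\seq w$ by~\eqref{eq:w}.
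\end{proof}

We recover the answer to Lepist\"o's question, now with few morphisms.
For comparison, \cite[Section~5]{EH} offers a separate system with sixteen
morphisms for this purpose, without a correctness proof.

\begin{corollary}
Some non-erasing PD0L system with four morphisms generates a word with at least
$2^n$ factors of length $n$, for every $n$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:prefix} to the concatenation of all words over a
two-letter alphabet, listed by length and then lexicographically.
\end{proof}

\section{Discussion}

The two proofs keep the program in different places. In~\cite{EH} the alphabet
is fixed and the number of morphisms grows with the program. Here the number of
morphisms is fixed, and the alphabet has $2(k+1)|Q|+|\Sigma|+6$ letters.
Endrullis and Hendriks end their paper by suggesting that a direct encoding of
Turing machines might save morphisms at the cost of letters, and they name the
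two-way movement of the head as the obstacle. With counter machines this
obstacle does not arise: every block of a configuration knows the state, so
no letter has to address a neighbour.

\end{document}
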